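\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for Repeated Games \\ with Limited Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games repeated for $n$ rounds by players who each own a fixed number of random coins. Budinich and Fortnow showed that, in Matching Pennies, $(1-\gamma)n$ coins each are necessary and sufficient for a $\gamma$-Nash equilibrium. Is there an equally precise answer for other games, and what remains of it when the players are efficient?

We prove the following.
\begin{itemize}
\item For every finite two-player game, zero-sum or not, and all coin budgets, we determine up to $O(1/n)$ the least $\eps$ for which an $\eps$-Nash equilibrium exists. Shannon entropy does not give the whole answer: there is an explicit Gaussian correction, which can have order $n^{-1/2}$.
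\item For any number of players we determine this $\eps$ up to $O(n^{-1/2})$.
\item In Matching Pennies with polynomial time players and $k$ coins each, where $\omega(\log n)\le k\le n/2$, an equilibrium with error $O(\sqrt{\log n/k})$ implies infinitely-often one-way functions.
\item For any error $\omega(\sqrt{\log n/k})$ that implication fails relative to an oracle. This settles, for relativizing techniques, the Matching Pennies case of a question of Hub\'a\v{c}ek, Naor and Ullman.
\end{itemize}
\end{abstract}

\section{Introduction}
Nash's theorem assumes that players can randomize as much as they like. In a long interaction this is a strong assumption. Each move of a player with few coins reveals something about them, and his opponents can use what they learn.

Budinich and Fortnow \cite{BF} measured this effect in $n$-round Matching Pennies. Their main theorem says that, when the two budgets are equal, a $\gamma$-Nash equilibrium exists exactly when each player has $(1-\gamma)n$ coins, up to rounding. Thus the best possible error is known to within $O(1/n)$. They asked about general zero-sum games, non-zero-sum games, and games with more players.

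Our main result, Theorem \ref{thm:main}, reaches the same $O(1/n)$ precision for every two-player game and every pair of budgets. It involves an effect that Matching Pennies hides. Playing an action of probability $p$ uses up $\log(1/p)$ coins. For a nonuniform mixed action this cost is random, so a player may run out early or finish with coins to spare. We compute the resulting loss and show that no strategy avoids it.

For example, let Player 1 win $2$ from Player 2 if both pennies show heads, $1$ if both show tails, and nothing otherwise. Both optimal strategies are $(1/3,2/3)$, with entropy $h\approx0.918$. With $\lceil hn\rceil$ coins each, the smallest error of an equilibrium is
\begin{equation}\label{eq:example}
\frac{1}{6h\sqrt{\pi n}}+O\Big(\frac1n\Big).
\end{equation}

Next we return to Matching Pennies and require polynomial time. If one-way functions exist, $n^\delta$ coins suffice for any inverse polynomial error \cite{BF}. If they do not, one might expect an efficient player to exploit a short seed as well as an unbounded player does. The difficulty is that the opponent may react to the exploiter's moves, so the inverting algorithm changes the distribution it has to invert. We show that an opponent with $k\le n/2$ coins can still be exploited by $\Omega(\min\{1,\sqrt{\log n/k}\})$ per round, and that no relativizing argument improves this order. In particular, there is an oracle relative to which one-way functions do not exist, yet $n^\delta$ coins sustain an equilibrium with error $n^{-\delta/2}\log n$.

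\subsubsection*{Related Work}
Neyman and Okada \cite{NO} found the limiting value of a repeated zero-sum game in which one player has bounded entropy, and Gossner and Vieille \cite{GV} did so for a player who observes an i.i.d.\ source. Their limit is the leading term of our formula. Valizadeh and Gohari \cite{VG1} studied the underlying one-shot problem, noting that entropy is minimized at vertices of a polytope.

The closest work to our main theorem is their later paper \cite{VG2}. For zero-sum games it characterizes approximate equilibria as $n\to\infty$, and it proves the convergence rate $O(\sqrt{\log n/n})$ for the value when the randomness is available in advance. It allows biased and partly leaked sources, which we do not treat. For fair coins we replace that error bound by an explicit term plus $O(1/n)$. We also remove the zero-sum assumption. Corrections governed by the variance of $\log(1/p)$ are familiar in coding theory since Strassen \cite{St}.

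Hub\'a\v{c}ek, Naor and Ullman \cite{HNU} gave a class of games whose equilibria need linear entropy, and another in which constant entropy suffices along the equilibrium path. Our budgets apply off the path as well. They also showed that, without one-way functions, a low-randomness opponent in a zero-sum game can be exploited by a non-negligible amount, and asked how much can be extracted efficiently. Menuhin and Naor \cite{MN} recently pointed to the same obstacle in a card guessing game. Our oracle reveals more of itself to longer queries, a device in the spirit of \cite{Im,HN}.

\medskip
Section \ref{sec:background} fixes notation. Section \ref{sec:info} proves the main theorem. Sections \ref{sec:eff} and \ref{sec:oracle} contain the two matching results on efficient players, and Section \ref{sec:many} treats more than two players.

\section{Background and Definitions}\label{sec:background}
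Logarithms are in base $2$, $H$ is Shannon entropy, and $x^+=\max\{x,0\}$. In Sections \ref{sec:background}, \ref{sec:info} and \ref{sec:many}, implied constants depend only on the stage game.

\subsection{Game Theory Notation}
A finite game with payoffs $u_i$ is played for $n$ rounds, and all actions are observed after each round. A strategy with $k$ coins is a function from a private uniform seed in $\{0,1\}^k$ and the history to the next action. Different players have independent seeds. A strategy is \emph{oblivious} if it ignores the other players' actions.

\begin{definition}[Equilibrium error]
A profile is an $\eps$-Nash equilibrium if no deviation raises a player's expected average payoff by more than $\eps$. We write $\eps^*(n,\mathbf k)$ for the least $\eps$ for which there is one in which each player $i$ has $k_i$ coins.
\end{definition}

Some best response is always deterministic, so it does not matter whether deviations obey the budget. Let $\mathcal F$ be the convex hull of the stage game's payoff vectors, and put
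\[
D(\mu)=\min_{v\in\mathcal F}\max_i\,(\mu_i-v_i)^+ .
\]
This function is $1$-Lipschitz in the maximum norm.

\subsection{Entropy and Its Fluctuations}
Consider one player of a two-player zero-sum game, with action set $A$ and payoff $u$. A mixed action $p$ guarantees him $g(p)=\min_b u(p,b)$, a concave function of $p$. For $r\ge0$ let
\[
\Phi(r)=\max\{\E\, g(p): \E\, H(p)\le r\},
\]
where $p$ is a finitely supported random mixed action.

The polytopes $\{p:u(p,b)=g(p)\}$, which we call \emph{cells}, cover the simplex. Splitting $p$ into the vertices of its cell preserves $\E g$ and does not increase $\E H$. So $\Phi$ is the value of a finite linear program. It is concave, nondecreasing, piecewise linear and eventually constant. Let $0=r_0<\dots<r_J$ be its breakpoints, and $\lambda_1>\dots>\lambda_{J+1}=0$ its successive slopes. For $1\le j\le J$ define
\begin{gather*}
\kappa_j=\lambda_j-\lambda_{j+1},\qquad
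\mathcal P_j=\{p:H(p)=r_j,\ g(p)=\Phi(r_j)\},\\
\sigma_j^2=\min_{p\in\mathcal P_j}\operatorname{Var}_{a\sim p}\big(\log p(a)\big).
\end{gather*}
Lemma \ref{lem:sharp} shows that $\mathcal P_j$ is a nonempty set of vertices of cells.

Let $Z$ be a standard normal variable with density $\varphi$ and tail $Q(x)=\Pr(Z>x)$, and let $\psi(x)=\E(Z-x)^+=\varphi(x)-xQ(x)$. We use the standard bounds, for $x\ge0$,
\begin{equation}\label{eq:gauss}
\psi(x)\le Q(x),\qquad \psi(x)\le\varphi(x)\le(1+x)Q(x),\qquad (1+x)\varphi(x)\le1 .
\end{equation}

\begin{definition}[Corrected value]
Reading terms with $\sigma_j=0$ as zero, let
\[
\Psi(n,k)=n\,\Phi\Big(\frac kn\Big)-\sum_{j=1}^J\kappa_j\sigma_j\sqrt n\;\psi\Big(\frac{|k-nr_j|}{\sigma_j\sqrt n}\Big).
\]
\end{definition}

We need a local form of this expression. Let $W(m,z)=m\Phi(z/m)$ and $\chi_j(y)=\min\{\lambda_jy,\lambda_{j+1}y\}$, with $\chi_0(y)=\lambda_1y$ and $\kappa_0=\sigma_0=0$. Then
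\begin{equation}\label{eq:cone}
W(m,z)\le m\Phi(r_j)+\chi_j(z-mr_j),
\end{equation}
with equality if $z/m$ lies in a linear piece of $\Phi$ adjacent to $r_j$. For $s>0$,
\begin{equation}\label{eq:smooth}
\chi_j(y)-\E\,\chi_j(y+sZ)=\kappa_j\,s\,\psi(|y|/s).
\end{equation}
If $r_j$ is a breakpoint nearest to $k/n$, the terms of the other breakpoints in $\Psi$ are exponentially small. Hence
\begin{equation}\label{eq:local}
\Psi(n,k)=n\Phi(r_j)+\E\,\chi_j(k-nr_j+\sigma_j\sqrt n\,Z)+O(1).
\end{equation}

We use the following theorem of Esseen, with the constant of Goldstein \cite{Go}.

\begin{theorem}[Mean central limit theorem]\label{thm:clt}
Let $S_n$ be a sum of $n$ independent copies of a variable $\xi$ with mean $0$ and variance $\sigma^2>0$. For every $1$-Lipschitz $f$, $|\E f(S_n)-\E f(\sigma\sqrt nZ)|\le\E|\xi|^3/\sigma^2$.
\end{theorem}

To turn a distribution $P$ on $A^n$ into a strategy we use the interval method (cf.\ \cite{HH}). Partition $[0,1)$ into half-open intervals of lengths $P(x)$, in lexicographic order, and let the seed pick a multiple of $2^{-k}$. We call the resulting law $P'$ the \emph{$k$-coin rounding} of $P$. Every prefix $x$ corresponds to an interval, so
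\begin{equation}\label{eq:round}
|P'(x)-P(x)|\le2^{-k},\qquad\text{and } P'(x)=0\text{ if }P(x)=0 .
\end{equation}

\subsection{Complexity and One-Way Functions}
An \emph{efficient strategy} with $k(n)$ coins is a polynomial time algorithm that maps $1^n$, the seed and the history to an action. Parameters such as $k(n)$ and $\eps(n)$ are computable in time polynomial in $n$. PPT stands for uniform probabilistic polynomial time.

\begin{definition}[Computational equilibrium]
A pair of efficient strategies is a computational $\eps$-Nash equilibrium if every PPT deviation gains at most $\eps(n)$ for all large $n$.
\end{definition}

\begin{definition}[Infinitely-often one-way function]
A polynomial time function is io-one-way if no PPT algorithm inverts it, on the image of a uniform input, with inverse polynomial probability at all large input lengths.
\end{definition}

\begin{theorem}[Impagliazzo and Luby \cite{IL}]\label{thm:il}
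Suppose there is no io-one-way function. For every polynomial time $f$ and every $c$ there is a PPT algorithm $M$ such that, for all large $m$ and uniform $x\in\{0,1\}^m$, the pairs $(x,f(x))$ and $(M(1^m,f(x)),f(x))$ are within statistical distance $m^{-c}$.
\end{theorem}

\section{Information Theoretic Bounds}\label{sec:info}
We begin with one player of a zero-sum game. Let $V(m,N)$ be the largest expected \emph{total} payoff he can guarantee in $m$ rounds with a seed that is uniform on $N$ values. Part (b) of the first lemma is the entropy bound of \cite{NO}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $V(m,N)=\max_p\{g(p)+\E_{a\sim p}V(m-1,Np(a))\}$, where $p$ ranges over the mixed actions with $Np$ integral. The value is attained by an oblivious strategy.
\item[(b)] $V(m,N)\le W(m,\log N)$.
\item[(c)] $V(m,N)/m$ is nonincreasing in $m$.
\end{enumerate}
\end{lemma}

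\begin{proof}
The opponent can best respond to the law $p$ of the first action. After action $a$ the seed is uniform on $Np(a)$ values. This gives ``$\le$'' in (a). Conversely, split the seeds according to a maximizing $p$ and continue, by induction, with optimal oblivious strategies.

An oblivious strategy is a random sequence $X$. It guarantees exactly $\sum_t\E g(p_t)$, where $p_t$ is the law of $X_t$ given $X_{<t}$. Since $\sum_t\E H(p_t)=H(X)\le\log N$, we get (b). For (c), delete the round with the smallest $\E g(p_t)$. Later rounds are now conditioned on less, so their terms do not decrease, by concavity of $g$.
\end{proof}

A player might try to reduce the fluctuations of his spending by leaving $\mathcal P_j$. We show that he pays at least in proportion to the reduction. Fix $j\ge1$. For $\lambda\in[\lambda_{j+1},\lambda_j]$ let
\[
d_\lambda(p)=\Phi(r_j)+\lambda(H(p)-r_j)-g(p).
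\]
This is nonnegative because $g(p)\le\Phi(H(p))$. Write $d$ for $d_\lambda$ at the midpoint of the interval. Since $d_\lambda$ is affine in $\lambda$,
\begin{equation}\label{eq:slack}
d_\lambda(p)\ge\frac{2}{\kappa_j}\min\{\lambda-\lambda_{j+1},\lambda_j-\lambda\}\,d(p).
\end{equation}
Let $\xi_p=r_j+\log p(a)$, where $a\sim p$. Its mean is $r_j-H(p)$, and its fourth moment is bounded uniformly in $p$.

\begin{lemma}\label{lem:sharp}
$\mathcal P_j$ is a nonempty set of vertices of cells. There is a constant $C_0$ such that $\sigma_j^2-\E\xi_p^2\le C_0\,d(p)$ for all $p$.
\end{lemma}

\begin{proof}
The supporting line with the middle slope touches $\Phi$ only at $r_j$, so $\mathcal P_j$ is the zero set of $d$. A random $p$ attaining $\Phi(r_j)$ has $\E d(p)\le0$, so this set is nonempty. On each cell $d$ is nonnegative and strictly concave, so it can vanish only at vertices.

Write $p=\sum_v\alpha_vv$ over the $L$ vertices of its cell, and let $v_0$ have the largest weight. If $v_0\notin\mathcal P_j$, then $d(p)\ge d(v_0)/L$ is bounded away from zero, and the claim holds for large $C_0$.

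Otherwise put $v'=(Lv+v_0)/(L+1)$ for each $v\ne v_0$. These finitely many points have $d(v')>0$, and
\[
p=\Big(\alpha_{v_0}-\frac{1-\alpha_{v_0}}L\Big)v_0+\sum_{v\ne v_0}\Big(1+\frac1L\Big)\alpha_v\,v'
\]
is a convex combination. So $d(p)=\Omega(1-\alpha_{v_0})=\Omega(\|p-v_0\|_1)$. The function $t(r_j+\log t)^2$ is bounded and nonnegative on $[0,1]$, vanishes at $0$, and is differentiable elsewhere. Applying this at each coordinate of $v_0$ gives $\E\xi_p^2\ge\E\xi_{v_0}^2-O(\|p-v_0\|_1)$. Finally, $\E\xi_{v_0}^2\ge\sigma_j^2$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $n\ge1$ and $k\ge0$, $V(n,2^k)\le\Psi(n,k)+O(1)$.
\end{lemma}

\begin{proof}
Take $j$ as in \eqref{eq:local} and drop it from $r,\kappa,\sigma,\chi$. If $\sigma=0$, Lemma \ref{lem:basic}(b) suffices, so let $\sigma>0$. For real $m\ge1$ and $y$, write $s=\sigma\sqrt m$ and $x=y/s$. Our potential function is $U=F+\Gamma$, where
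\[
F(m,y)=\E\,\chi(y+sZ),\qquad\Gamma(m,y)=c_1e^{-x^2/4},
\]
and $c_1>0$ is chosen below. With subscripts denoting derivatives,
\begin{gather*}
F_y=\lambda_{j+1}+\kappa Q(x),\quad F_{yy}=-\frac{\kappa\varphi(x)}s,\quad F_{yyy}=\frac{\kappa x\varphi(x)}{s^2},\quad F_m=\frac{\sigma^2}2F_{yy},\\
|\Gamma_y|\le\frac{c_1}s,\qquad|\Gamma_{yy}|\le\frac{c_1}{s^2},\qquad\Gamma_m-\frac{\sigma^2}2\Gamma_{yy}=\frac{x^2+2}{8m}\,\Gamma .
\end{gather*}
The derivatives $F_{yyyy},F_{myy},F_{mm},\Gamma_{yyy},\Gamma_{my},\Gamma_{mm}$ are $O(m^{-3/2})$ uniformly in $y$. So for $m\ge2$, any $p$, and $\xi=\xi_p$, Taylor's theorem gives
\begin{align*}
\E\,U(m-1,y+\xi)-U(m,y)={}&U_y\E\xi+\tfrac12U_{yy}\E\xi^2-U_m\\
&+F_{yyy}\big(\tfrac16\E\xi^3-\tfrac12\sigma^2\E\xi\big)+O(m^{-3/2}).
\end{align*}
The term containing $F_{yyy}$ is $O(e^{-x^2/4}/m)$, with a constant independent of $c_1$. Fix $c_1$ so that this term is at most $\Gamma/(4m)$. Then, for some constant $C_1$,
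\begin{equation}\label{eq:taylor}
\E\,U(m-1,y+\xi)-U(m,y)\le U_y\E\xi+\tfrac12U_{yy}(\E\xi^2-\sigma^2)+C_1m^{-3/2}.
\end{equation}

Let $K=\max\{\kappa\sigma,2c_1,C_0\kappa^2\}$. We prove by induction on $m$ that, for all $N$ and with $y=\log N-mr$,
\begin{equation}\label{eq:induct}
V(m,N)-m\Phi(r)\le U(m,y)+K+C_1\sum_{i=1}^mi^{-3/2}.
\end{equation}
Since $\Gamma$ and the sum are bounded, the lemma then follows from \eqref{eq:local}.

First suppose $\kappa s\psi(|x|)\le K$, as is always the case for $m=1$. Then \eqref{eq:induct} follows from Lemma \ref{lem:basic}(b), \eqref{eq:cone} and \eqref{eq:smooth}.

Now suppose $\kappa s\psi(|x|)>K$. By \eqref{eq:gauss}, both $\kappa Q(|x|)$ and $\kappa\varphi(x)$ exceed $K/s$. The distance from $F_y$ to the nearer end of $[\lambda_{j+1},\lambda_j]$ is $\kappa Q(|x|)$, and $|\Gamma_y|$ is at most half of that. So $\lambda=U_y$ lies in the interval, and \eqref{eq:slack} gives
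\[
g(p)-\Phi(r)+U_y\E\xi=-d_\lambda(p)\le-Q(|x|)\,d(p).
\]
Similarly $|\Gamma_{yy}|\le|F_{yy}|$, so $-2\kappa\varphi(x)/s\le U_{yy}\le0$. Also $s>K/(\kappa\varphi(x))\ge C_0\kappa(1+|x|)$. Lemma \ref{lem:sharp} and \eqref{eq:gauss} now give
\[
\tfrac12U_{yy}(\E\xi^2-\sigma^2)\le\frac{C_0\kappa\varphi(x)}{s}\,d(p)\le\frac{\varphi(x)}{1+|x|}\,d(p)\le Q(|x|)\,d(p).
\]
Combining the last two displays with \eqref{eq:taylor}, for every $p$ we have
\[
g(p)-\Phi(r)+\E\,U(m-1,y+\xi)\le U(m,y)+C_1m^{-3/2}.
\]
Since $\log(Np(a))-(m-1)r=y+\xi$, Lemma \ref{lem:basic}(a) and the induction hypothesis yield \eqref{eq:induct}.
\end{proof}

This bound is attained, and it determines the equilibrium error. Given any two-player game, let $V_i$ and $\Psi_i$ be the functions $V$ and $\Psi$ for player $i$ in the zero-sum game where his payoff is $-u_{3-i}$.

\begin{theorem}\label{thm:main}
For every finite two-player game, uniformly in the integers $n\ge1$ and $k_1,k_2\ge0$, we have $V_i(n,2^{k_i})=\Psi_i(n,k_i)+O(1)$ and
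\[
\eps^*(n,\mathbf k)=D\Big(-\frac{\Psi_2(n,k_2)}n,\,-\frac{\Psi_1(n,k_1)}n\Big)+O\Big(\frac1n\Big).
\]
If the game is zero-sum, then
\[
\eps^*(n,\mathbf k)=-\frac{\Psi_1(n,k_1)+\Psi_2(n,k_2)}{2n}+O\Big(\frac1n\Big).
\]
\end{theorem}

In Matching Pennies $\Psi_i(n,k)=-(n-k)^+$, so $k_1=k_2=(1-\gamma)n$ gives $\eps^*=\gamma+O(1/n)$, as in \cite{BF}. In the example of the introduction both players have $J=1$, $r_1=h$ and $\sigma_1^2=2/9$. Their values of $\kappa_1$ are $2/(3h)$ and $1/(3h)$, and $\psi(0)=1/\sqrt{2\pi}$. This gives \eqref{eq:example}.

\begin{proof}
The first claim is Lemma \ref{lem:upper} together with Lemma \ref{lem:lower} below. Put $\mu_i=-V_{3-i}(n,2^{k_{3-i}})/n$. By Lemma \ref{lem:basic}(c), Lemma \ref{lem:folk} below applies with $E=0$. So $\eps^*=D(\mu)+O(1/n)$, and the second claim follows because $D$ is Lipschitz.

In a zero-sum game $\mu_1+\mu_2\ge0$, and both $\mu_1$ and $-\mu_2$ are feasible payoffs for Player 1. Their midpoint attains the minimum in $D$, so $D(\mu)=(\mu_1+\mu_2)/2$.
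\end{proof}

\begin{lemma}\label{lem:lower}
For all $n\ge1$ and $k\ge0$, $V(n,2^k)\ge\Psi(n,k)-O(1)$.
\end{lemma}

\begin{proof}
Shift the payoffs so that $\Phi(0)=0$, and let $q_0$ be a pure action with $g(q_0)=0$. If $J=0$, always play $q_0$. Otherwise choose $q_j\in\mathcal P_j$ attaining $\sigma_j^2$ for each $j\ge1$. Let $\Delta$ be the least gap between breakpoints. Let $c_2$ bound $|r_i+\log q_j(a)|$ for all $i,j$ and all $a$ in the support of $q_j$. Put $m_0=\lceil4c_2/\Delta\rceil$. We may assume $n>m_0$.

We define a distribution $P$ on $A^n$ one action at a time. After a prefix $x$, with $m$ rounds left, let $z=k+\log P(x)$ be the remaining budget. If $m>m_0$, draw the next action from $q_j$, where $r_j$ is a breakpoint nearest to $z/m$. In the last $m_0$ rounds play $q_0$.

When $q_j$ is used with $m>m_0$, we have $|z-mr_i|\ge m\Delta/2$ for all $i\ne j$. One round changes $z-mr_i$ by at most $c_2\le m\Delta/4$. So, writing $z'$ for the new budget,
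\begin{equation}\label{eq:sign}
z'-(m-1)r_i\ \text{ has the sign of } z-mr_i\text{ and modulus at least }m\Delta/4\quad(i\ne j).
\end{equation}
Taking $i=0$, and noting that $q_0$ leaves $z$ unchanged, we see that $z$ is never negative. Thus $P$ is supported on at most $2^k$ sequences.

\emph{The payoff of $P$.} Divide the first $n-m_0$ rounds into maximal runs with the same index $j$. The \emph{loss} of a run is the decrease of $W(m,z)$ during it, minus $g(q_j)$ times its length. At the end of the last run $W=O(1)$. So $P$ guarantees at least $W(n,k)-O(1)$ minus the expected total loss.

Consider a run that starts at $(m,z)$ with index $j$, and let $y=z-mr_j$. Its length $\tau\le m$ is a stopping time for the random walk $S_t$ with steps $r_j+\log q_j(a)$, $a\sim q_j$. These steps are bounded, with mean $0$ and variance $\sigma_j^2$. By \eqref{eq:sign}, equality holds in \eqref{eq:cone} at both ends of the run. Since $\chi_j(y+S_t)$ is a supermartingale, the expected loss is
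\[
\chi_j(y)-\E\chi_j(y+S_\tau)\le\chi_j(y)-\E\chi_j(y+S_m)\le\kappa_j\E(|S_m|-|y|)^+ .
\]
For the first run, the middle expression is $W(n,k)-\Psi(n,k)+O(1)$, by Theorem \ref{thm:clt} and \eqref{eq:local}. Every later run has $|y|\ge m\Delta/4$ by \eqref{eq:sign}, so Hoeffding's inequality bounds its expected loss by $O(e^{-cm})$ for a constant $c>0$. At most one run starts at each $m$, so these losses add up to $O(1)$. Thus $P$ guarantees $\Psi(n,k)-O(1)$.

\emph{Rounding.} The guarantee of $P$ is $\sum_x\min_b\sum_aP(xa)u(a,b)$, summed over proper prefixes $x$. The same formula holds for its $k$-coin rounding $P'$. A prefix followed by $q_0$ contributes $0$ to both sums. Every other prefix of positive probability is a branching node in a tree with at most $2^k$ leaves, so there are fewer than $2^k$ of them. By \eqref{eq:round}, each contribution changes by $O(2^{-k})$. So $P'$ also guarantees $\Psi(n,k)-O(1)$.
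\end{proof}

The last step uses the trigger strategies of the folk theorem (see \cite{BK,HNU}), and works for any number of players. Let $M_i(m)$ be the least expected total payoff to which the other players, with their budgets, can hold player $i$ in $m$ rounds.

\begin{lemma}\label{lem:folk}
Suppose that $M_i(n)\ge n\mu_i$ and $M_i(m)\le m\mu_i+E$ for all $i$ and $0\le m\le n$. Then $D(\mu)\le\eps^*(n,\mathbf k)\le D(\mu)+(E+O(1))/n$.
\end{lemma}

\begin{proof}
Every profile has its average payoff vector in $\mathcal F$, and player $i$ has a deviation worth at least $\mu_i$. This gives the lower bound.

Let $v=\sum_a\alpha_au(a)$ attain $D(\mu)$, where $a$ ranges over pure profiles. In round $t$, schedule a profile that maximizes $t\alpha_a$ minus the number of its earlier uses. After each round these deficits exceed $-1$ and sum to zero, so they are bounded. The first $t$ rounds therefore pay $tv+O(1)$, for every $t$.

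The players follow this schedule, which needs no coins. If player $i$ first leaves it in round $t$, the others use their coins to hold him to $M_i(n-t)$. His total is then at most
\[
tv_i+(n-t)\mu_i+E+O(1)\le nv_i+nD(\mu)+E+O(1).\qedhere
\]
\end{proof}

\section{Computationally Efficient Players}\label{sec:eff}
In this section and the next the game is Matching Pennies, with actions $\pm1$. The player under attack plays $a_t$, and his opponent plays $b_t$ and receives $a_tb_t$. Negating the $b_t$ exchanges the two roles, so our arguments cover both players.

\begin{theorem}\label{thm:owf}
Let $k<n$ and $k=\omega(\log n)$. If there is a computational $\eps$-Nash equilibrium with $k$ coins per player and $\eps=O\big((1-k/n)\sqrt{\log n/k}\big)$, then io-one-way functions exist.
\end{theorem}

\begin{proof}
For each $n$ one of the players has expected payoff at most $0$. If there were no io-one-way function, Lemma \ref{lem:exploit} with a large $C$ would let him gain more than $\eps$ for large $n$. Its error term is harmless, because $(1-k/n)\sqrt{\log n/k}\ge n^{-3/2}$.
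\end{proof}

The deviation's coins can be fixed, so the theorem also holds if deviations are deterministic polynomial size circuits. To avoid inverting a process that involves the inverter, we invert a process in which the opponent cheats by looking at $a_t$. We then show that honest play stays close enough to it.

\begin{lemma}\label{lem:exploit}
Suppose there is no io-one-way function. For every efficient strategy with $1\le k\le n$ coins and every integer $C\ge1$, some PPT opponent has expected average payoff at least
\[
\Big(1-\frac kn\Big)\min\Big\{\frac12,\;C\sqrt{\frac{\log n}k}\Big\}-\frac1{n^2}
\]
for all large $n$.
\end{lemma}

\begin{proof}
Let $\eta$ be the least power of two that is at least $\min\{1/2,C\sqrt{\lceil\log n\rceil/k}\}$. Then $\eta\le1/2$ and $\eta^2k=O(\log n)$. Let $h_t$ be the history after $t$ rounds and $N_t$ the number of seeds consistent with it. Let $\theta_t$ be the mean of $a_t$ over the seeds consistent with $h_{t-1}$. We compare two ways of choosing $b_t$.
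\begin{itemize}
\item Under $P$, $b_t$ equals $a_t$ with probability $(1+\eta)/2$.
\item Under $P^*$, the opponent draws a uniform consistent seed and computes its next action. He copies that action with probability $(1+\eta)/2$ and negates it otherwise.
\end{itemize}
In both cases, given the history, the true seed is uniform among the consistent ones.

Under $P^*$, round $t$ pays $\eta\,\E\theta_t^2$. A $\pm1$ variable with mean $\theta$ has entropy at least $1-\theta^2$, and $\sum_tH(a_t\mid h_{t-1})=\E\log(N_0/N_n)\le k$. So the expected total payoff is at least $\eta(n-k)$.

Let $\Lambda_t=P^*(h_t)/P(h_t)$. Condition on $h_{t-1}$ and $a_t$, and put $\rho=N_t/N_{t-1}=(1+a_t\theta_t)/2$. The conditional mean of $\Lambda_t/\Lambda_{t-1}$ under $P^*$ is
\[
\sum_{b=\pm1}\frac{(1+\eta b\theta_t)^2}{2(1+\eta ba_t)}=1+\frac{4\eta^2(1-\rho)^2}{1-\eta^2}\le1+6\eta^2\ln\frac1\rho\le\rho^{-6\eta^2}.
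\]
So $\Lambda_tN_t^{6\eta^2}$ is a supermartingale under $P^*$. As $N_t\ge1$,
\begin{equation}\label{eq:renyi}
\E_P\Lambda_t^2=\E_{P^*}\Lambda_t\le2^{6\eta^2k}=n^{O(1)}.
\end{equation}

The process $P$ can be sampled exactly in polynomial time. Apply Theorem \ref{thm:il} to the function that maps an index $t<n$, the seed and the noise bits to $h_t$. We encode the index so that each value has probability at least $1/(2n)$, and pad the input so that its length determines $n$. Let $\delta$ be the inverter's error, which can be any inverse polynomial.

Our opponent plays as in $P^*$, using the seed returned by the inverter. Let $e(h)$ be the statistical distance, at history $h$, between his next action and the one prescribed by $P^*$. Then $\E_Pe(h_t)\le2n\delta$. By Cauchy--Schwarz and \eqref{eq:renyi},
\[
\E_{P^*}e(h_t)=\E_P[\Lambda_te(h_t)]\le\big(2^{6\eta^2k}\cdot2n\delta\big)^{1/2}\le\frac1{2n^3}
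\]
for a suitable $\delta$. Couple the actual play with $P^*$ until they first differ. They differ with probability at most $\sum_{t<n}\E_{P^*}e(h_t)\le1/(2n^2)$, which costs at most $n^{-2}$ in average payoff.
\end{proof}

\section{Equilibria Without One-Way Functions}\label{sec:oracle}
The proof of Theorem \ref{thm:owf} relativizes. We now show that, for $k\le n/2$, its error bound is optimal among such proofs.

\begin{theorem}\label{thm:oracle}
Let $k\le n$ and $\eps\le1$ satisfy $\eps=\omega(\sqrt{\log n/k})$. Relative to some oracle, there is no io-one-way function, and there is a computational $\eps$-Nash equilibrium with $k$ coins per player.
\end{theorem}

Our strategy plays true coins in a few \emph{trap} rounds, whose positions are hidden even from the player running it. A successful opponent necessarily does better on ordinary rounds than on traps. Such a history is hard to produce without knowing the traps. The oracle can therefore be harder to invert after such histories without creating a one-way function.

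\paragraph{The strategy.}
Let $w$ be a polynomial time computable integer within a factor $2$ of $\eps\sqrt{k\log n}$. Then $w=\omega(\log n)$ and $\sqrt{w/k}=o(\eps)$. We consider only $n$ large enough that $3w\le k$. Put
\[
L=\lfloor k/(3w)\rfloor,\qquad\beta=\lfloor n/(Lw)\rfloor-1,\qquad T=2\sqrt{kw},
\]
so that $2\le\beta\le6n/k$ and $T\ge2w$. Play is divided into $L$ phases, followed by fewer than $Lw$ leftover rounds. A phase has $w$ opening rounds and then $w$ blocks of $\beta$ rounds each.

A \emph{node} $h$ consists of $1^n$ and any sequence of action pairs that fills a whole number of phases. For each $n$ the nodes form a tree under the prefix order. Every node gets the following \emph{data}, all chosen uniformly and independently:
\begin{itemize}
\item a permutation $\pi_h$ of $\{\pm1\}^{2w}$;
\item a string $R_{h,\nu}\in\{\pm1\}^{w\beta}$ for each $\nu\in\{\pm1\}^w$;
\item one trap position in each of the $w$ blocks.
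\end{itemize}
For $s\in\{\pm1\}^{2w}$, split $\pi_h(s)$ into halves $(\nu,c)$. Define $f_h(s)$ as $\nu$ followed by $R_{h,\nu}$, with the entry at the $i$th trap multiplied by $c_i$.

In the phase that begins at history $h$, the strategy $S$ plays $f_h(s)$ for a fresh uniform $s$. In the leftover rounds it plays fresh coins. It uses at most $3Lw\le k$ coins. For every fixed choice of the data, its action in an opening, trap or leftover round is a fair coin independent of the past.

\paragraph{The oracle.}
The \emph{score} of a block is the opponent's average payoff in it minus his payoff at its trap. Here the traps of a phase are those of the node at which the phase begins. The score of a node is the sum over its blocks. One phase changes the score by at most $2w\le T$. The \emph{level} of $h$ is the maximum of $\lfloor\mathrm{score}(h')/T\rfloor$ over the ancestors $h'$ of $h$, including $h$ itself. It is nonnegative, never decreases along a path, and is determined by the data of the proper ancestors of $h$.

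Call a node with parameter $n$ \emph{$N$-visible} if $n^{\mathrm{level}(h)}\le N$ or $2^{w(n)}\le N$. The oracle has two parts. The first returns $f_h(s)$ on the query $(h,s)$. The second, $I$, takes a pair $(C,y)$ padded to any length $N$, where $C$ is a circuit with $f$-gates and $I$-gates. It returns the first $x$ such that $C(x)=y$ and the $f$-gates of $C$ on input $x$ query only $N$-visible nodes, or reports that there is none.

The queries of $C$ are shorter than its description, so $I$ is well defined by induction on $N$. The same induction shows that its answers at length $N$ are determined by the $N$-visible nodes and their data.

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Fix an oracle for which Lemmas \ref{lem:noowf} and \ref{lem:safe} below both hold. Let both players use $S$, one of them negating his opponent's actions before passing them to $S$. By Lemma \ref{lem:safe}, every PPT deviation earns at most $O(\sqrt{w/k})$. The lemma also applies to the two strategies themselves, so each player loses at most $O(\sqrt{w/k})$ when nobody deviates. The gain from a deviation is therefore $o(\eps)$.
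\end{proof}

Fix $n$ and an integer $j\ge0$. Call a node with parameter $n$ \emph{low} if its level is at most $j$, and \emph{high} otherwise. An \emph{observer} is an unbounded algorithm that is given all data for other values of $n$, together with the low nodes and their data, and that makes at most $q$ queries to $f$ at high nodes. In the \emph{ideal experiment}, distinct such queries receive independent uniform strings.

\begin{lemma}\label{lem:hide}
The joint distribution of an observer's view and all trap positions is within statistical distance $q^22^{-w}$ of that in the ideal experiment. The observer queries a node of level at least $j+3$ with probability at most $2q^22^{-w}$.
\end{lemma}

\begin{proof}
The low nodes can be found by exploring the tree from the root and reading only their own data. So, conditioned on the observer's input, the data of the high nodes are still uniform and independent. Condition also on the traps. Replacing the permutations at high nodes by random functions changes the view by at most $q^22^{-2w}/2$. After that, with probability at least $1-q^22^{-w}/2$, no value of $\nu$ is repeated. As long as there is no repetition, each answer uses a fresh string $R_{h,\nu}$ and can be coupled with the ideal answer. This proves the first claim.

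In the ideal experiment, given the observer's input, the queries are independent of the traps of high nodes. Fix a queried node $h$, and let $h'$ be its first high ancestor. Up to and including $h'$, all scores are less than $(j+2)T$. For $h$ to have level at least $j+3$, the score must at some point rise more than $T$ above that of $h'$. There are at most $k$ blocks after $h'$. Their scores are independent, have mean zero, and each lies in an interval of length $2$. By Hoeffding's maximal inequality, such a rise has probability at most $e^{-T^2/(2k)}\le2^{-w}$. A union bound and the first claim finish the proof.
\end{proof}

\begin{lemma}\label{lem:noowf}
With probability $1$ over the data, there is no io-one-way function relative to the oracle.
\end{lemma}

\begin{proof}
On inputs of length $m$, a polynomial time oracle function is computed by an efficiently constructible circuit $C$ of description length at most $q$, where $q\ge m$ is polynomial in $m$. To invert $y=C(x)$, send $(C,y)$ to $I$, padded to length $N=q^8$. This succeeds whenever the $f$-gates of $C$ on input $x$ query only $N$-visible nodes.

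Fix $x$. An invisible queried node must have a parameter $n\le q$ with $2^{w(n)}>N$. For such an $n$ put $j=\lfloor\log q/\log n\rfloor$. All $q$-visible nodes with parameter $n$ are low, so an observer can answer the $I$-gates and evaluate $C(x)$. Nodes of level at most $j+2$ are $N$-visible, since $n^{j+2}\le q^3$. By Lemma \ref{lem:hide}, summed over $n$, the inversion fails with probability at most $q\cdot2q^2/N\le2m^{-5}$.

By Markov's inequality, the probability that it fails on more than a $1/m$ fraction of the inputs is at most $2m^{-4}$. By Borel--Cantelli this almost surely happens for only finitely many $m$. There are countably many polynomial time oracle machines, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:safe}
With probability $1$ over the data, every PPT oracle opponent has expected average payoff at most $O(\sqrt{w/k})$ against $S$. The constant depends on the opponent.
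\end{lemma}

\begin{proof}
Fix an opponent with total running time at most $n^j$, and let $n$ be so large that $n^j<2^w$. Call a phase low or high according to the node at which it begins. The low phases come first. The leftover rounds have expected payoff zero.

\emph{Low phases.} Fix the data arbitrarily. The opponent's total payoff in the low phases is
\[
(\text{payoff in their opening rounds})+\beta\,(\text{payoff at their traps})+\beta\,\mathrm{score}(h),
\]
where $h$ is the history at the end of the last low phase. The past determines whether a round contributes to the first two terms, and in such a round $S$ plays a fair coin. So these terms have mean zero. The third is at most $\beta(j+2)T=O(n\sqrt{w/k})$.

\emph{High phases.} Now let the data be random. The opponent's $I$-queries are shorter than $2^w$ and have length at most $n^j$, so an observer with $q=n^j+n$ can simulate the whole play. Pass to the ideal experiment, at a cost of $q^22^{-w}$. Then let $S$ play fresh uniform strings, unrelated to $f$, in the high phases. This makes a difference only if the opponent at some time asks a query $(h,s)$ that $S$ uses for a high phase. In the modified experiment those seeds $s$ are independent of his view, so this has probability at most $q2^{-2w}$.

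In the modified experiment the payoff in the high phases is a martingale with at most $n$ steps of size $1$. By Azuma's inequality it exceeds $2\sqrt{nw}$ with probability at most $e^{-2w}$. So in the real experiment it exceeds $2\sqrt{nw}$ with probability $n^{-\omega(1)}$. By Markov's inequality and Borel--Cantelli, for almost every oracle this probability is at most $1/n$ for all large $n$. The expected payoff in the high phases is then at most $2\sqrt{nw}+1=O(n\sqrt{w/k})$, because $k\le n$. There are countably many opponents, which completes the proof.
\end{proof}

\section{Many Players}\label{sec:many}
We return to unbounded players and allow any fixed number of them. For a profile $p=(p_l)_{l\ne i}$ of independent mixed actions, let $g_i(p)=-\max_bu_i(b,p)$. For a vector $\mathbf r\ge0$ let
\[
\Phi_i(\mathbf r)=\max\{\E\,g_i(p):\E\,H(p_l)\le r_l\text{ for all }l\ne i\},
\]
where $p$ is a finitely supported random profile. By compactness and Carath\'eodory's theorem, the maximum is attained on a bounded number of profiles.

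\begin{theorem}\label{thm:many}
For every finite game, uniformly in the budgets, $\eps^*(n,\mathbf k)=D(\mu)+O(n^{-1/2})$, where $\mu_i=-\Phi_i(\mathbf k/n)$.
\end{theorem}

By \eqref{eq:example}, the error in this formula can have order $n^{-1/2}$ already for two players.

\begin{proof}
We show that, for all $m\ge1$,
\[
-m\Phi_i(\mathbf k/m)\le M_i(m)\le-m\Phi_i(\mathbf k/m)+O(\sqrt m).
\]
Since $\Phi_i$ is nondecreasing, Lemma \ref{lem:folk} then applies with $E=O(\sqrt n)$.

For the lower bound, let player $i$ best respond in each round to the conditional law of the others' actions. The seed tuples consistent with a history form a product set, so this law is a product $(p_{l,t})_{l\ne i}$. The logarithm of the number of consistent seeds of player $l$ drops by $H(p_{l,t})$ in expectation. Hence $\sum_t\E H(p_{l,t})\le k_l$, and the bound follows from the definition of $\Phi_i$.

For the upper bound, take an optimal random profile, round its probabilities down to multiples of $1/m$, and fill the remaining rounds with a pure profile. This gives a fixed schedule $(p_{l,t})$ with $\sum_tH(p_{l,t})\le k_l$, along which $g_i$ sums to at least $m\Phi_i(\mathbf k/m)-O(1)$. The function $g_i$ is Lipschitz. So it suffices to give each player $l$ an oblivious strategy whose conditional laws $p_t'$ satisfy $\sum_t\E\|p_t'-p_t\|_1=O(\sqrt m)$. Here and below we drop the index $l$.

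Let $P=p_1\times\dots\times p_m$, and call a prefix $x$ \emph{heavy} if $P(x)\ge m2^{-k}$. The player follows the $k$-coin rounding of $P$ while his prefix is heavy. Afterwards he plays a most likely action of $p_t$.

There are at most $2^k/m$ heavy prefixes of each length. By \eqref{eq:round} each contributes $O(2^{-k})$ to the sum, for a total of $O(1)$. For the same reason, rounding changes the probability of being heavy in a given round by at most $1/m$. Each later round contributes $2(1-\max_ap_t(a))\le2H(p_t)$. Finally, for $X\sim P$,
\begin{align*}
\sum_tH(p_t)\Pr(X_{<t}\text{ is not heavy})&=\E\sum_{t:\,X_{<t}\text{ not heavy}}\log\frac1{p_t(X_t)}\\
&\le\E\Big(\log\frac1{P(X)}-k+\log m\Big)^+ .
\end{align*}
This is $O(\sqrt m)$, because $\log(1/P(X))$ has mean at most $k$ and variance $O(m)$.
\end{proof}

\section{Conclusions}
In every two-player game, the tradeoff between coins and equilibrium error is fixed to within $O(1/n)$ by the feasible payoffs and finitely many mixed actions. Both the mean and the variance of their cost in coins matter. For efficient players of Matching Pennies with $\omega(\log n)\le k\le n/2$ coins, relativizing arguments derive one-way functions from an equilibrium up to error of order $\sqrt{\log n/k}$, and no further.

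Three questions remain open.
\begin{itemize}
\item What is the $n^{-1/2}$ term when there are three or more players?
\item How does the computational threshold depend on the stage game?
\item Theorem \ref{thm:oracle} concerns uniform deviations and relativizing proofs. Does it extend to circuits, and can a non-relativizing argument get past it?
\end{itemize}

\end{document}
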